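\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EXP}{\mathrm{Exp}}
\newcommand{\IND}{\mathbf{1}}

\title{A second phase transition for predator-prey dynamics on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abst�ract}
We study the chase-escape process on $\dZ^d$, where preys spread at rate $\lambda$ and predators spread on preys at rate $1$. For $\lambda<1$, in every dimension, we prove that the lifetime of a prey has an exponential tail, that a positive fraction of the lattice is never invaded, and that the invasion is strictly slower than without predators. This slowdown was predicted by Kumar, Grassberger and Dhar. For $\lambda=1$, each vertex $x$ is invaded at the predator-free speed with probability at least $c|x|^{-1/2}$. In high dimension we show that, on survival, the front has the predator-free speed if and only if $\lambda\ge1$. The model thus has a phase transition at $\lambda=1$ which is distinct from the survival transition.
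\end{abstract}

\noindent\textbf{Keywords:} chase-escape; SIR models; Richardson model; depinning transition.\\
\textbf{AMS MSC:} 60K35.

\section{Introduction}

In the \emph{chase-escape process}, a prey spreads over a graph while a predator spreads over the prey. The model goes back to Kordzakhia \cite{Ko}, and its limit on trees of large degree is the birth-and-assassination process of Aldous and Krebs \cite{AK}. On trees it is well understood. Bordenave \cite{Bo} determined the critical rate, the decay of the survival probability near this rate and the moments of the total progeny, see also Kortchemski \cite{K2}. On a graph with cycles, a faster prey also opens shortcuts for its predator, and no monotone coupling is available. This paper deals with the lattice $\dZ^d$.

We use the language of epidemics. A vertex is susceptible (S, empty), infected (I, prey) or recovered (R, predator). An S-vertex becomes I at rate $\lambda$ times its number of I-neighbors. An I-vertex becomes R at rate equal to its number of R-neighbors. At time $0$ the origin is I, the other vertices of $\dZ^d$ are S, and an extra vertex $o$, joined only to the origin, is R. The law of the process is $\dP_\lambda$. It \emph{survives} if there are I-vertices at all times.

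Let $S_t,I_t,R_t\subset\dZ^d$ be the three classes at time $t$, and $A_t=I_t\cup R_t$. We denote by $a(x)$ and $b(x)$ the times at which $x$ is infected and recovered. The \emph{lifetime} of $x$ is $\ell(x)=b(x)-a(x)$, with $\ell(x)=0$ if $a(x)=\infty$. The \emph{total progeny} $Z$ is the number of vertices with $a(x)<\infty$. We write $|x|$ for the supremum norm and $B(x,k)=\{y\in\dZ^d:|y-x|\le k\}$.

Without predator, the process is the Richardson (or Eden) model. By the shape theorem \cite{Ri,CD}, there is a norm $\mu$ on $\dR^d$ such that $x$ would then be infected at time $(1+o(1))\mu(x)/\lambda$.

\paragraph{Chase-escape process on the lattice}

The process dies out for $\lambda\le1/(8d)$, by a comparison with a tree, see Durrett, Junge and Tang \cite{DJT}. For $\lambda>1$, the shape theorem shows that a predator which starts late enough never catches up \cite{DJT}. With positive probability, every vertex is then infected at the same time as in the Richardson model.

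Kordzakhia and Martin conjectured that a slower prey can survive as well, see \cite{K1,TKL}. Simulations on $\dZ^2$ put the survival threshold near $0.4945$ \cite{TKL,KGD}. Kumar, Grassberger and Dhar \cite{KGD} also observed a second transition, at $\lambda=1$. Below it the two fronts are pinned together and travel strictly slower than the Richardson front. As they point out, this differs from some continuum predator-prey models, in which predators do not affect the speed of the front. Our first result establishes the pinning and the slowdown in every dimension.

\begin{theorem}\label{th:pinned}
Let $d\ge1$ and $0<\lambda<1$. There exists $c>0$ such that the following holds.
\begin{itemize}
\item[(i)] For all $x\in\dZ^d$ and $t\ge0$, $\dP_\lambda(\ell(x)\ge t)\le c^{-1}e^{-ct}$.
\item[(ii)] Almost surely,
$$\liminf_{n\to\infty}\frac{\#\{x\in B(0,n):a(x)=\infty\}}{\#B(0,n)}\ge c.$$
\item[(iii)] For all $x\in\dZ^d$,
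$$\dP_\lambda\Big(a(x)\le(1+c)\frac{\mu(x)}{\lambda}\Big)\le c^{-1}\exp(-|x|^c).$$
\end{itemize}
\end{theorem}

Note that the three statements fail for $\lambda>1$. Statement (ii) may be compared with the complete graph, where $\lambda=1$ is the threshold for the infection of all vertices \cite{K1}.

\paragraph{Equal rates}

For $\lambda=1$ the two species have the same limit shape, and the shape theorem does not decide the race. The next result shows that the probability in (iii) then decays at most polynomially.

\begin{theorem}\label{th:equal}
Let $d\ge1$. There exist $c,C>0$ such that, for all $|x|\ge2$,
$$\dP_1\Big(a(x)\le\mu(x)+C\sqrt{|x|\log|x|}\Big)\ge\frac{c}{\sqrt{|x|}}.$$
In particular, $\dE_1[Z^u]=\infty$ for all $u>1/(2d)$.
\end{theorem}

The exponent $1/2$ is sharp for $d=1$, where the distance between the two fronts is a simple random walk. For comparison, on a Galton-Watson tree the total progeny still has a finite mean at the survival threshold \cite{Bo}.

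\paragraph{Speed of the front in high dimension}

Let $\tau_n$ be the first infection time in the half-space $H_n=\{x\in\dZ^d:x_1\ge n\}$, and let $\mu_1=\mu(e_1)$. Without predator, $n/\tau_n$ converges to $\lambda/\mu_1$. Our last result says exactly when the predator changes this speed.

\begin{theorem}\label{th:speed}
For any $0<\lambda_0<1$ there exists $d_0$ such that, for all $d\ge d_0$ and $\lambda\ge\lambda_0$, the process survives with positive probability and, almost surely on survival, the following holds.
\begin{itemize}
\item[(i)] If $\lambda<1$, then
$$0<\liminf_{n\to\infty}\frac n{\tau_n}\le\limsup_{n\to\infty}\frac n{\tau_n}<\frac\lambda{\mu_1}.$$
\item[(ii)] If $\lambda\ge1$, then
$$\tau_n=\frac{\mu_1n}{\lambda}+O\Big(\frac n{\sqrt{\log n}}\Big).$$
\end{itemize}
\end{theorem}

In high dimension there are therefore three regimes: extinction, survival at a reduced speed, and survival at full speed. The boundary between the last two is $\lambda=1$, however large $d$ is, and this point belongs to the third regime. A predator which is exactly as fast as its prey costs the prey no speed, while any faster predator does.

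We do not settle the survival conjecture in low dimension, nor the continuity of the speed as $\lambda\uparrow1$. The dimension is used only in Proposition \ref{pr:linear}, a crude linear growth estimate which we have not tried to optimize.

Let us comment on the proofs. For Theorem \ref{th:pinned}, we show that a long lifetime would have to grow further backward along the line of infection. This bounds the lifetimes by a stationary field and yields a stationary set of vertices that cannot be infected. The slowdown is then a strict inequality between time constants, in the spirit of van den Berg and Kesten \cite{BK}.

For $\lambda\ge1$, we drive both species with the \emph{same} Poisson arrows, in a graphical representation in the sense of Harris \cite{Ha}. A trajectory which cannot be joined from the predators is then infected, whatever happens elsewhere. This replaces monotonicity. We deduce that the front has a chance of order $m^{-1/2}$ to cover a distance $m$ at full speed. No single value of $m$ is enough to conclude, and Theorem \ref{th:speed}(ii) comes from a sum over about $\log n$ scales.

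Section \ref{se:equal} introduces the common arrows and proves Theorem \ref{th:equal}. Theorem \ref{th:pinned} is proved in Section \ref{se:pinned} and Theorem \ref{th:speed} in Section \ref{se:speed}. The letters $c,C$ denote positive constants which may depend on $d$ and $\lambda$ and may change from line to line.

\section{Proof of Theorem \ref{th:equal}}\label{se:equal}

\subsection{The Richardson process}

Each ordered pair of neighbors carries an independent Poisson process of rate $1$, whose points are called \emph{arrows}. A \emph{trajectory} from $(x,s)$ to $(y,t)$ is a motion from $x$ to $y$ during $(s,t]$ which jumps only along arrows. It may ignore arrows. The expected number of trajectories from $(x,0)$ with $l$ jumps before time $t$ is
\begin{equation}\label{eq:count}
(2dt)^l/l!\,.
\end{equation}
For a finite non-empty set $A$, let $\Xi^A_t$ be the set of vertices reached at time $t$ by a trajectory from $A\times\{0\}$. This is the Richardson process of rate $1$. A vertex $w\notin A$ is added at rate $\deg_A(w)$, its number of neighbors in $A$.

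The time $T(A,H)$ at which $\Xi^A$ hits a set $H$ has the law of the first passage time from $A$ to $H$ with independent $\EXP(1)$ edge weights. For such weights, \eqref{eq:count} bounds the expected number of self-avoiding paths from $x$ with $l$ edges and weight at most $t$. We will use the following bound of Tessera \cite{Te} and Damron and Kubota \cite{DK}, which sharpens a theorem of Alexander \cite{Al}: for $|x|\ge2$,
\begin{equation}\label{eq:mean}
\mu(x)\le\dE\,T(0,x)\le\mu(x)+C_0\sqrt{|x|\log|x|}.
\end{equation}

For a fixed target $H\neq\emptyset$, set
$$U(A)=\dE\,T(A,H)\quad\hbox{and}\quad F_A(u)=\dP(T(A,H)\le u).$$
The function $U$ is non-increasing and is at most the graph distance from $A$ to $H$. The next lemma is known, see Kesten \cite{Ke} and Aldous \cite{Ad}. We recall the proof.

\begin{lemma}\label{le:rich}
If $A\cap H=\emptyset$ then, for $u>0$,
\begin{equation}\label{eq:backward}
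F_A'(u)=\sum_{w\notin A}\deg_A(w)\big(F_{A\cup w}(u)-F_A(u)\big).
\end{equation}
Moreover $\mathrm{Var}\,T(A,H)\le U(A)$ and
\begin{equation}\label{eq:conc}
\dP\big(|T(A,H)-U(A)|\ge u\big)\le2\exp\Big(-\frac{u^2}{4(U(A)+u)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:backward} is Kolmogorov's backward equation. Integrating it gives
$$\sum_{w\notin A}\deg_A(w)\big(U(A)-U(A\cup w)\big)=1.$$
Hence, with $T=T(A,H)$, the process $U(\Xi^A_{t\wedge T})+t\wedge T$ is a martingale which goes from $U(A)$ to $T$. If $w$ is adjacent to $A$, then $0\le U(A)-U(A\cup w)\le1$. So the jumps are at most $1$ in absolute value, and the predictable quadratic variation at time $t$ is at most $t\wedge T$. This gives the variance bound. Freedman's inequality \cite[Lemma 2.1]{vG}, at the times $U(A)\pm u$, gives \eqref{eq:conc}.
\end{proof}

By symmetry and convexity, $\mu(x)\ge\mu_1|x|$. The sequence $\dE\,T(0,H_k)$ is subadditive by the Markov property, and it is equivalent to $\mu_1k$ by the shape theorem. Thus $\mu_1k\le\dE\,T(0,H_k)\le k$, and \eqref{eq:conc} gives
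\begin{equation}\label{eq:plane}
\dP\big(T(0,H_k)\le\mu_1k-u\big)\le2\exp\Big(-\frac{u^2}{4(k+u)}\Big).
\end{equation}

\subsection{Common arrows}\label{ss:arrows}

Let $\lambda\ge1$. We change the time unit so that the infection rate is $1$ and the recovery rate is $1/\lambda$. Each arrow is flagged independently with probability $1/\lambda$. An arrow from an I-vertex to an S-vertex infects it. A flagged arrow from an R-vertex to an I-vertex recovers it. The edge from $o$ has its own clock. This constructs the chase-escape process.

\begin{lemma}\label{le:follow}
Assume that the origin is recovered at time $t$. Let $\pi$ be a trajectory from $(w,t)$ to $(y,t')$ with $w\in I_t$. If there is no trajectory from $R_t\times\{t\}$ to $(y,t')$, then $\pi$ occupies an I-vertex at each time in $[t,t']$.
\end{lemma}

\begin{proof}
For $s\ge t$, every vertex of $R_s$ is reached at time $s$ by a trajectory from $R_t\times\{t\}$. Therefore $\pi$ never occupies an R-vertex. By induction, each jump of $\pi$ leaves from an I-vertex, and so it lands on a vertex which is not S after the jump.
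\end{proof}

In the other direction, every vertex of $A_{t'}$ is reached at time $t'$ by a trajectory from $A_t\times\{t\}$.

\subsection{Proof of Theorem \ref{th:equal}}

Let $A$ consist of the origin and its neighbors. With positive probability, $R_1=\{0\}$ and $A_1=A$. We restart the process from this configuration and take $H=\{x\}$. By Lemma \ref{le:follow}, $x$ is infected within time $u$ on the event $\{T(A,x)\le u<T(0,x)\}$. This event has probability $F_A(u)-F_{\{0\}}(u)$.

The process $\Xi^{\{0\}}$ makes its first jump after an $\EXP(2d)$ time, and it is then a subset of $A$. Hence
$$F_{\{0\}}(u)\le(1-e^{-2d})F_A(u)+e^{-2d}F_A(u-1),$$
that is,
$$F_A(u)-F_{\{0\}}(u)\ge e^{-2d}\,\dP\big(u-1<T(A,x)\le u\big).$$
We have $U(A)\le\dE\,T(0,x)\le d|x|$. By Lemma \ref{le:rich} and Chebyshev's inequality, $T(A,x)$ is within $2\sqrt{d|x|}$ of $U(A)$ with probability at least $3/4$. So the right hand side is at least $c/\sqrt{|x|}$ for some $u\le U(A)+2\sqrt{d|x|}+1$. With \eqref{eq:mean}, this proves the first claim.

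Summing over $x\in B(0,n)$ gives $\dE_1[Z\wedge(2n+1)^d]\ge cn^{d-1/2}$. For $0<u\le1$ we have $Z\wedge N\le Z^uN^{1-u}$. Hence $\dE_1[Z^u]\ge cn^{du-1/2}$ for all $n$, which proves the second claim. \qed

\section{Proof of Theorem \ref{th:pinned}}\label{se:pinned}

In this section $\lambda<1$, and we use independent $\EXP(1)$ edge variables $\xi_e$ and $D_e$. The edge $e$ transmits the infection once it has joined an I-vertex to an S-vertex for a time $\xi_e/\lambda$. It transmits the recovery once it has joined an R-vertex to an I-vertex for a time $D_e$. The variable of the edge from $o$ is $D_o$, so that $\ell(0)\le D_o$. For an edge $e=\{u,v\}$ with $a(u)<\infty$,
\begin{align}
a(v)&\le a(u)+\xi_e/\lambda&&\hbox{if }\ell(u)>\xi_e/\lambda,\label{eq:a}\\
b(v)&\le\max(a(v),b(u))+D_e&&\hbox{if }a(v)<\infty.\label{eq:b}
\end{align}
Every infected vertex is joined to the origin by its \emph{infection path}. If $e$ is an edge of this path, directed from $u$ to $v$, then $a(v)=a(u)+\xi_e/\lambda<b(u)$. By \eqref{eq:b} we also have $b(v)\le b(u)+D_e$.

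We fix $\nu\in(\lambda,1)$ and write $D_e=\min(D'_e/\nu,D''_e)$, with independent $D'_e\sim\EXP(1)$ and $D''_e\sim\EXP(1-\nu)$. The variables $D''$ are kept for \S\ref{ss:holes}. We set
$$W_e=\xi_e/\lambda+D'_e/\nu.$$
For a path $\pi$, the sums along $\pi$ are denoted by $W(\pi)$, $\xi(\pi)$ and so on.

\subsection{A stationary bound on lifetimes}

\begin{lemma}\label{le:lip}
Let $\pi$ be a path from $y$ to $z$ with $W(\pi)<\ell(y)$. Then $z$ is infected at some time, and
$$\ell(z)\ge\ell(y)-W(\pi),\qquad b(z)\ge b(y)-D'(\pi)/\nu.$$
\end{lemma}

\begin{proof}
By induction it is enough to treat one edge $e$. By \eqref{eq:a}, $a(z)\le a(y)+\xi_e/\lambda$. By \eqref{eq:b}, $b(y)\le\max(a(y),b(z))+D_e$. Since $b(y)>a(y)+D_e$, we get $b(z)\ge b(y)-D_e$. Both claims follow from $D_e\le D'_e/\nu$.
\end{proof}

Given $0<\delta\le1\le M$, we say that the pair $(y,k)$ is \emph{regular} if, for every $z\in B(y,k)$, there is a path $\pi\subset B(y,Mk)$ from $y$ to $z$ such that
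\begin{enumerate}
\item $W(\pi)\le Mk$;
\item if $|z-y|=k$, then $D'(\pi)/\nu+\delta k\le\xi(\gamma)/\lambda$ for every path $\gamma\subset B(y,k)$ from $z$ to $y$.
\end{enumerate}

\begin{lemma}\label{le:reg}
For suitable $\delta$ and $M$, the pair $(y,k)$ is regular with probability at least $1-Ce^{-ck}$.
\end{lemma}

\begin{proof}
Fix $z$ and let $\pi$ be the geodesic from $y$ to $z$ for the weights $D'$. Each of the following events has probability at least $1-Ce^{-ck}$.

First, by \eqref{eq:mean} and \eqref{eq:conc}, the passage times from $y$ to $z$ for $\xi$ and for $D'$ are within $\varepsilon k$ of $\mu(z-y)$, where $\varepsilon>0$ is fixed. For small $\varepsilon$ this gives the second condition, with $\delta=\min\{1,\mu_1(1/\lambda-1/\nu)/2\}$. It also gives $D'(\pi)\le2dk$. Next, by \eqref{eq:count}, $\pi$ has at most $M'k$ edges if $M'$ is large. Finally $\xi(\pi)\le2M'k$, because $\pi$ is independent of $\xi$. This gives the first condition for large $M$. It remains to take a union bound over $z$.
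\end{proof}

We fix such $\delta$ and $M$, and set
$$L=4M/\delta,\qquad r=\lceil(2M+1)/\delta\rceil.$$
A vertex $x$ is \emph{$k$-good} if $(y,j)$ is regular for all $j\ge k$ and all $y\in B(x,(L+r)j)$. This event depends only on $(\xi,D')$, and its probability is at least $1-Ce^{-ck}$.

\begin{lemma}\label{le:life}
Let $k\ge2M/\delta$, let $x$ be $k$-good and let $y\in B(x,rk)$. If $\ell(y)>2Mk$, then
$$D_o\ge\max\big(k,\,|y|/(L+1)\big).$$
\end{lemma}

\begin{proof}
Set $k_0=k$ and $k_{i+1}=k_i+\lfloor\delta k_i/(2M)\rfloor$. Then $k_i\le L(k_{i+1}-k_i)$, so that $k_0+\dots+k_{i-1}\le Lk_i$. We construct vertices $y_0=y,y_1,\dots$ backward along the infection path of $y$, with
$$|y_{i+1}-y_i|=k_i\quad\hbox{and}\quad\ell(y_i)>2Mk_i.$$
Since $|y_i-y|\le Lk_i$, each pair $(y_i,k_i)$ is regular.

Suppose that $y_i$ is constructed and $|y_i|\ge k_i$. Let $y_{i+1}$ be the last vertex at distance $k_i$ from $y_i$ on the infection path of $y_i$. Let $\gamma\subset B(y_i,k_i)$ be the piece of that path from $y_{i+1}$ to $y_i$, and let $\pi$ be the path given by regularity. We have $a(y_{i+1})=a(y_i)-\xi(\gamma)/\lambda$. By Lemma \ref{le:lip}, $b(y_{i+1})\ge b(y_i)-D'(\pi)/\nu$. Hence
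$$\ell(y_{i+1})\ge\ell(y_i)+\delta k_i>2Mk_{i+1}.$$

The infection path is finite, so $|y_i|<k_i$ for some $i$. Regularity and Lemma \ref{le:lip} then give $D_o\ge\ell(0)>Mk_i$. Since $k\le k_i$ and $|y|\le(L+1)k_i$, the lemma follows.
\end{proof}

Taking $y=x$, we find $\dP_\lambda(\ell(x)>2Mk)\le Ce^{-ck}+e^{-k}$. This proves Theorem \ref{th:pinned}(i).

\subsection{Vertices which are never infected}\label{ss:holes}

By \eqref{eq:count}, there is a constant $C_1$ depending only on $d$ with the following property. With probability at least $1-Ce^{-c|x|}$, every self-avoiding path $\gamma$ ending at $x$ with $\xi(\gamma)\le2\mu(x)$ has at most $C_1|x|$ edges. We now fix $k\ge2M/\delta$ so large that a vertex is $k$-good with positive probability, that Lemma \ref{le:animal} of the appendix applies, and that
\begin{equation}\label{eq:k}
2C_1/(k-1)\le\mu_1/8.
\end{equation}

For an edge $e$, let $x(e)$ be its lexicographically smaller endpoint and let $\mathcal B(e)$ be the set of edges inside $B(x(e),rk)$. Each edge $f$ belongs to $\mathcal B(e)$ for the same number $N\ge2$ of edges $e$. We may thus write
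$$D''_f=\min_{e\,:\,f\in\mathcal B(e)}D_{e,f},$$
with independent $\EXP((1-\nu)/N)$ variables $D_{e,f}$.

We call $e$ \emph{marked} if $\sum_{f\in\mathcal B(e)}D_{e,f}\le1$. The marks are independent, they are independent of $(\xi,D')$, and they have a common probability $p\in(0,1/2]$. We call $e$ \emph{good} if $x(e)$ is $k$-good, and \emph{blocked} if it is good and marked.

\begin{lemma}\label{le:hole}
If $e$ is blocked and $|x(e)|>rk+(L+1)D_o$, then $x(e)$ is never infected.
\end{lemma}

\begin{proof}
Suppose that $x=x(e)$ is infected. Let $z$ be the last vertex of its infection path at distance $rk$ from $x$. Since $|z|>(L+1)D_o$, Lemma \ref{le:life} gives $\ell(z)\le2Mk$. Since $(x,rk)$ is regular, $a(x)\ge a(z)+\delta rk$. Since $e$ is marked, $b(x)\le b(z)+1$. Hence $\ell(x)\le2Mk+1-\delta rk\le0$, which is impossible.
\end{proof}

The set of blocked edges is a translation covariant function of i.i.d.\ variables, and an edge is blocked with positive probability. Theorem \ref{th:pinned}(ii) follows from Lemma \ref{le:hole} and the ergodic theorem.

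\subsection{Strict slowdown}

Let $n=|x|$ be large. Let $E$ be the event that there is a self-avoiding path $\gamma$ from $B(0,\sqrt n)$ to $x$, without blocked edge, such that
$$\xi(\gamma)\le(1+p/4)\mu(x).$$
Suppose that $D_o\le n^{1/3}$ and $a(x)\le(1+p/4)\mu(x)/\lambda$. By Lemma \ref{le:hole}, the piece of the infection path of $x$ after its last visit to $B(0,\sqrt n)$ is such a path. It is therefore enough to bound $\dP(E)$.

Let $\cG$ be the $\sigma$-algebra generated by $\xi$, $D'$ and the set of blocked edges. Then $E\in\cG$, and on $E$ we choose $\gamma$ in a $\cG$-measurable way. By the choice of $C_1$, Lemma \ref{le:animal} and \eqref{eq:k}, the path $\gamma$ has at most $\mu(x)/8$ edges which are not good, outside an event of probability $C\exp(-n^c)$.

Take new independent $\EXP(1-p)$ variables $\zeta_e$, and define
$$\tilde\xi_e=\xi_e+\zeta_e\IND(e\hbox{ is marked}).$$
These variables are independent, with Laplace transform
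$$\frac1{1+s}\Big(1-p+p\,\frac{1-p}{1-p+s}\Big)=\frac{1-p}{1-p+s}.$$
So they are $\EXP(1-p)$ variables. Since $1/(1-p)>1+p$, it follows from \eqref{eq:mean} and \eqref{eq:conc} that, with probability at least $1-Ce^{-cn}$, every path from $B(0,\sqrt n)$ to $x$ has $\tilde\xi$-weight at least $(1+3p/4)\mu(x)$. On $E$ this forces
\begin{equation}\label{eq:excess}
\sum_{e\in\gamma,\ e\ \mathrm{not\ good}}\zeta_e\IND(e\hbox{ is marked})=\tilde\xi(\gamma)-\xi(\gamma)\ge p\mu(x)/2.
\end{equation}

However, $\cG$ contains no information on the marks of the edges which are not good. Given $\cG$, the terms of the sum are i.i.d., with an exponential moment and with mean $p/(1-p)\le2p$. If there are at most $\mu(x)/8$ terms, the sum has mean at most $p\mu(x)/4$. By the Chernoff bound, \eqref{eq:excess} then has conditional probability at most $e^{-cn}$. We conclude that $\dP(E)\le C\exp(-n^c)$. This proves Theorem \ref{th:pinned}(iii). \qed

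\section{Proof of Theorem \ref{th:speed}}\label{se:speed}

We denote by $(\cF_t)$ the natural filtration of the process.

\subsection{Linear growth}

\begin{proposition}\label{pr:linear}
For any $0<\lambda_0<1$ there exist $d_0$ and $K$ such that, for $d\ge d_0$ and $\lambda\ge\lambda_0$, the following holds.
\begin{itemize}
\item[(i)] For all $j\ge1$, on the event $\{\tau_j<\infty\}$,
$$\dP_\lambda\big(\tau_{j+k}\le\tau_j+Kk\hbox{ for all }k\ge0\mid\cF_{\tau_j}\big)\ge1/2.$$
\item[(ii)] Almost surely on survival, all the $\tau_j$ are finite, $\limsup\tau_j/j\le K$ and $\tau_{j+1}-\tau_j=O(\log^2j)$.
\end{itemize}
\end{proposition}

We compare the projection of the process on a plane with a site percolation. Projections are used in a similar way in \cite{BS}.

\paragraph{Step one: one clock for each fiber.}

For $z\in\dZ^2$, the \emph{fiber} $V_z$ is the set of $x\in\dZ^d$ with $(x_1,x_2)=z$. It is \emph{touched} when its first vertex is infected. Each fiber receives an independent Poisson process $\Pi_z$ of rate $1$, with independent uniform labels in $[0,1]$. The fiber has an \emph{event} at each jump of
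$$t\mapsto\Pi_z\Big(2d(1+\lambda)\int_0^t\#(I_s\cap V_z)\,ds\Big).$$
At an event, the label selects a uniform I-vertex $v\in V_z$, a uniform neighbor $w$ of $v$, and a type. With probability $q=\lambda/(1+\lambda)$ the event is an infection attempt, and $w$ becomes I if it is S. Otherwise, $v$ becomes R if $w$ is R. Together with a clock for the edge from $o$, this constructs the process. The way in which the label makes the selection may depend on the current configuration.

Let $J=K_0d$, where $K_0$ is an integer, and let $q_0=\lambda_0/(1+\lambda_0)$. Let $z\ne0$ and let $n$ be the current number of vertices of $V_z$ which are not S. We call the fiber \emph{young} if $1\le n\le J$ and at least $n/2$ of these vertices are I.

Two vertices of $\dZ^d$ have at most two common neighbors. So the average degree $\bar d$ of the subgraph induced by these $n$ vertices satisfies $\bar d(\bar d-1)\le2n$, and $\bar d\le3\sqrt n$. In a young fiber, the probability that $w$ is not an S-vertex of $V_z$ is thus at most
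$$\eta=(2+3\sqrt J)/d.$$
For fixed $K_0$, $\eta$ tends to $0$ as $d\to\infty$. For large $d$ we can therefore fix disjoint intervals of $[0,1]$, and arrange the selection, as follows.
\begin{itemize}
\item The intervals $\mathcal L_1,\dots,\mathcal L_4$ have length $q_0/(2d)$. A label in $\mathcal L_i$ always gives an infection attempt toward the $i$-th neighboring fiber.
\item The interval $\mathcal P$ has length $q_0/2$. In a young fiber, a label in $\mathcal P$ gives a new I-vertex in $V_z$.
\item The interval $\mathcal Q$ has length $\eta$. In a young fiber, only a label in $\mathcal Q$ can give a recovery.
\end{itemize}

Let $P_k$ and $Q_k$ count the labels in $\mathcal P$ and in $\mathcal Q$ among the first $k$. We call $z\neq0$ \emph{fertile} if $2Q_k\le P_k$ for all $k$, each $\mathcal L_i$ contains one of the first $J$ labels, and $\Pi_z(2J)\ge J$. Different sites are fertile independently. For small $\eta$, the sequence $\eta^{(P_k-2Q_k)/3}$ is a supermartingale. Hence
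$$\dP(z\hbox{ is not fertile})\le\eta^{1/3}+4e^{-K_0q_0/2}+2/J.$$
This is as small as we wish if we choose first $K_0$ and then $d_0$ large.

A touched fertile fiber contains an I-vertex until its $J$-th event. Indeed, as long as $n\le J$, it stays young by induction: after $k$ events, its number of R-vertices is at most $Q_k\le P_k/2\le n/2$. Once $n>J$, fewer than $J$ events cannot recover all its I-vertices. The $J$-th event thus occurs within time $2J/(2d)=K_0$. Therefore, \emph{if a fertile fiber is touched at time $t$, its four neighbors are touched by time $t+K_0$.}

\paragraph{Step two: oriented percolation.}

Call $z$ \emph{open} if $z$ and $z+(1,0)$ are fertile. If $z$ is open and touched at time $t$, then $z+(1,1)$ and $z+(1,-1)$ are touched by time $t+K$, where $K=2K_0$. On each parity class of the half-plane $z_1\ge1$, the open sites form an independent oriented site percolation whose parameter is close to $1$. Let $h$ be the maximal number of sites on an open oriented path from a given site. The contour argument of \cite[\S10]{Du} gives
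\begin{equation}\label{eq:op}
\dP(h=\infty)\ge1/2\quad\hbox{and}\quad\dP(l\le h<\infty)\le Ce^{-cl}.
\end{equation}

Let $z^j$ be the fiber touched at time $\tau_j$, with $z^j=(j,0)$ if $\tau_j=\infty$, and let $h_j$ be the value of $h$ at $z^j$. The history up to $\tau_j$ does not use the fibers with $z_1\ge j$. If $h_j=\infty$, then $\tau_{j+k}\le\tau_j+Kk$ for all $k$. This proves (i).

If $h_j<\infty$, its value is determined by the fibers with $z_1\le j+h_j+1$. We may then make an independent new trial at level $j+h_j+2$. By \eqref{eq:op}, the distance from $j$ to the first successful trial has an exponential tail. Hence almost surely, for all large $j$, there is $j'\in[j-\log^2j,j]$ with $h_{j'}=\infty$. If all the $\tau_j$ are finite, this gives the two bounds in (ii).

It remains to see that survival implies that all the $\tau_j$ are finite. When a vertex $x$ is infected, the conditional probability that $a(x+e_1)<\infty$ is at least $\lambda/(\lambda+2d+1)$. By L\'evy's $0$-$1$ law, if infinitely many vertices of $V_z$ are infected, then so are infinitely many vertices of $V_{z+(1,0)}$. On survival, the touched sites thus form an infinite connected subset of $\dZ^2$ containing $0$. The density of fertile sites is close to $1$, so their infinite cluster surrounds the origin and is unbounded to the right. The touched set meets this cluster, and hence contains it. \qed

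\subsection{Runs at full speed}

From now on $\lambda\ge1$ and $d\ge d_0$. We use the arrows and the time unit of \S\ref{ss:arrows}, and we change $K$ accordingly. The \emph{delay} at level $j$ is
$$\Delta_j=\tau_j-\mu_1j.$$

\begin{proposition}\label{pr:run}
There exist $c_2,C_2>0$ such that the following holds for all large $n$, all integers $m\in[\sqrt n,n]$ and all $j\ge1$. On the event that $\tau_j<\infty$, $0\in R_{\tau_j}$ and $\#A_{\tau_j}\le n^{2d}$,
$$\dP_\lambda\Big(\Delta_{j+k}\le\Delta_j+C_2\sqrt{m\log n}\hbox{ for all }k\le m\Bigm|\cF_{\tau_j}\Big)\ge\frac{c_2}{\sqrt m}.$$
\end{proposition}

We condition on $\cF_{\tau_j}$ and take $\tau_j$ as the origin of time. We set $s=\sqrt{m\log n}$ and use the target $H=H_{j+m}$ in the definitions of $U$ and $F$. By \eqref{eq:plane}, there is a constant $C_3$ such that, for large $n$ and all $k\le m$,
\begin{equation}\label{eq:fast}
\dP\big(T(0,H_k)\le\mu_1k-C_3s\big)\le n^{-3d-3}.
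\end{equation}

\paragraph{Step one: the function $U$ decreases.}

The set $A_0$ lies in $\{x_1\le j\}$ and meets $H_j$. By \eqref{eq:fast} with a union bound over $A_0$, and by \eqref{eq:mean},
\begin{equation}\label{eq:U0}
\mu_1m-2C_3s\le U(A_0)\le\min(m,\mu_1m+C_0s).
\end{equation}
Let $k_*=\lceil2(2C_3+C_0)s/\mu_1\rceil$ and $t_*=Kk_*$. By Proposition \ref{pr:linear}(i), $A_{t_*}$ meets $H_{j+k_*}$ with probability at least $1/2$. In that case
$$U(A_{t_*})\le\mu_1(m-k_*)+C_0s\le U(A_0)-\mu_1k_*/2.$$
The process $U(A_t)$ is non-increasing, and its rate of decrease is
$$\alpha_t=\sum_{w\in S_t}\deg_{I_t}(w)\big(U(A_t)-U(A_t\cup w)\big).$$
With $\kappa=\mu_1/(4K)$, Dynkin's formula gives
\begin{equation}\label{eq:progress}
\dE\int_0^{t_*}\alpha_t\,dt\ge\kappa t_*.
\end{equation}

\paragraph{Step two: pioneers.}

Let $T^t(\cdot)$ be the time needed to reach $H$ when only the arrows after time $t$ are used, counted from time $t$. Set $\beta=\sqrt{2m/\kappa}$. A \emph{pioneer} is an arrow at a time $t\le t_*$ which infects a vertex $w$ such that
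$$T^t(w)<T^t(A_{t-})\quad\hbox{and}\quad T^t(w)\le U(A_{t-})+\beta.$$
Let $N$ be the number of pioneers. We claim that
\begin{equation}\label{eq:EN}
\dE N\ge\frac{\kappa t_*}{4\beta}.
\end{equation}

The arrows after time $t$ are independent of the past. By the Mecke formula, $\dE N=\dE\int_0^{t_*}\rho_t\,dt$, where, for $A_t=A$ and $I_t=I$,
$$\rho_t=\sum_{w\notin A}\deg_I(w)\,\dP\big(T(w,H)<T(A,H),\ T(w,H)\le U(A)+\beta\big).$$
Suppose that $A\cap H=\emptyset$, and let $\mathcal W=[U(A)-\beta,U(A)+\beta]$. For each $u\in\mathcal W$, the last probability is at least
$$\dP\big(T(w,H)\le u<T(A,H)\big)=F_{A\cup w}(u)-F_A(u).$$
The integral of $\sum_w\deg_I(w)(F_{A\cup w}-F_A)$ over $\dR$ is $\alpha_t$. Since $\deg_I\le\deg_A$, equation \eqref{eq:backward} shows that its integral outside $\mathcal W$ is at most
$$\dP(T(A,H)\notin\mathcal W)\le U(A)/\beta^2\le\kappa/2.$$
Averaging over $u\in\mathcal W$, we obtain
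$$\rho_t\ge\frac{\alpha_t-\kappa/2}{2\beta}.$$
This also holds if $A$ meets $H$, since then $\alpha_t=0$. Now \eqref{eq:EN} follows from \eqref{eq:progress}.

\paragraph{Step three: all pioneers lie on one trajectory.}

Consider a pioneer which infects $w$ at time $t$. Let $\pi$ be a trajectory from $(w,t)$ which reaches $H$ at time $t+T^t(w)$. Since $R_t\subset A_{t-}$, Lemma \ref{le:follow} shows that $\pi$ always occupies an I-vertex. No trajectory from $A_t\times\{t\}$ reaches $H$ earlier. Thus, for every pioneer,
\begin{equation}\label{eq:arrive}
\tau_{j+m}=t+T^t(w)\le t_*+U(A_0)+\beta\le\mu_1m+C_4s.
\end{equation}

Now let $\pi$ belong to the first pioneer. Suppose that another pioneer infects $w'$ at a later time $t'$. Then $t'\le\tau_{j+m}$ by \eqref{eq:arrive}. If $\pi$ did not use this arrow, it would occupy a vertex of $A_{t'-}$ at time $t'$. We would get
$$t'+T^{t'}(A_{t'-})\le\tau_{j+m}=t'+T^{t'}(w'),$$
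against the definition of a pioneer. So $\pi$ uses all later pioneers. Extending $\pi$ backward along the infection path, we get a trajectory from $A_0\times\{0\}$ with at least $N$ jumps before time $t_*$.

Let $l_*=\lceil4edt_*\rceil$. By \eqref{eq:count}, $\dP(N\ge l)\le n^{2d}2^{-l}$ for $l\ge l_*$. Since $t_*\ge cn^{1/4}$, we have $\dE(N-l_*)_+\le1/n$ for large $n$. With \eqref{eq:EN} and \eqref{eq:arrive},
\begin{equation}\label{eq:end}
\dP\big(\tau_{j+m}\le\mu_1m+C_4s\big)\ge\dP(N\ge1)\ge\frac{\dE N-1/n}{l_*}\ge\frac c{\sqrt m}.
\end{equation}

\paragraph{Step four: intermediate levels.}

Set $C_2=C_3+C_4$. Suppose that the event in \eqref{eq:end} holds and that $\tau_{j+k}>\mu_1k+C_2s$ for some $k<m$. Then $\tau_{j+k}\le2n$, and a trajectory from $A_{\tau_{j+k}}$ gains $m-k$ levels in time at most $\mu_1(m-k)-C_3s$. By \eqref{eq:count}, $\dE\,\#A_{2n}\le Cn^{3d}$. By the Markov property at $\tau_{j+k}$ and \eqref{eq:fast}, this has probability at most $Cn^{-3}$ for each $k$. The sum over $k$ is negligible in \eqref{eq:end}, and Proposition \ref{pr:run} is proved. \qed

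\subsection{Proof of Theorem \ref{th:speed}}

Survival has positive probability by Proposition \ref{pr:linear}(i). For $\lambda<1$, the lower bound on the speed is Proposition \ref{pr:linear}(ii). The upper bound follows from Theorem \ref{th:pinned}(iii) and the Borel-Cantelli lemma, because $\mu(x)\ge\mu_1n$ on $H_n$.

Let now $\lambda\ge1$, with the time unit of \S\ref{ss:arrows}. Since $\tau_n\ge T(0,H_n)$, \eqref{eq:plane} gives $\Delta_n\ge-n^{2/3}$ for all large $n$. Set
$$Y=\frac{\Gamma n}{\sqrt{\log n}},$$
where $\Gamma$ is a large constant. It remains to prove that, almost surely on survival, $\Delta_n<Y$ for all large $n$.

\paragraph{Step one: heavy cells.}

For $y>0$, let $\Lambda(y)$ be the first level $j$ with $\Delta_j\ge y$. We consider the integers $i$ with $n^{1/2}\le4^i\le n^{3/4}$. There are at least $c\log n$ of them. Set
$$\delta_i=2C_2\,2^i\sqrt{\log n}.$$
The \emph{cells of rank $i$} are the intervals $[k\delta_i,(k+1)\delta_i)\subset[0,Y)$ with $k\ge1$. Two cells are either disjoint or nested.

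Such a cell is \emph{proper} if $j=\Lambda(k\delta_i)$ is finite, $\Delta_j<(k+1/2)\delta_i$, $0\in R_{\tau_j}$ and $\#A_{\tau_j}\le n^{2d}$. It is \emph{heavy} if it is proper and
$$\Lambda((k+1)\delta_i)-\Lambda(k\delta_i)\ge4^i.$$
We apply Proposition \ref{pr:run} with $m=4^i$. Given the past at time $\tau_{\Lambda(k\delta_i)}$, a proper cell is heavy with probability at least $c_22^{-i}$. Whether it is heavy is known at time $\tau_{\Lambda((k+1)\delta_i)}$.

Hence the number $N_i$ of cells of rank $i$ which are heavy or not proper dominates a binomial variable. Its mean is at least $c_22^{-i}Y/(2\delta_i)$, which exceeds $n^{1/5}$ for large $n$. By the Chernoff bound and the Borel-Cantelli lemma, almost surely, for all large $n$ and all ranks $i$,
$$4^iN_i\ge\frac{c_22^iY}{4\delta_i}=\frac{c_2\Gamma n}{8C_2\log n}.$$
Summing over $i$, we find a constant $c$, independent of $\Gamma$, such that
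\begin{equation}\label{eq:many}
\sum_i4^iN_i\ge c\,\Gamma n.
\end{equation}

\paragraph{Step two: end of proof.}

Suppose that the process survives, that $n$ is large and that $\Delta_n\ge Y$. Then $\Lambda(Y)\le n$. We check that all cells are proper. By Proposition \ref{pr:linear}(ii), the upward steps of $(\Delta_j)_{j\le n}$ are $O(\log^2n)$, which is less than $\delta_i/2$. Also $\tau_n=O(n)$, so that $\#A_{\tau_n}=O(n^d)$ by the shape theorem. Finally $\tau_{\Lambda(k\delta_i)}\ge\delta_i>b(0)$. Thus $N_i$ is the number of heavy cells of rank $i$.

We conclude with a packing argument of Carleson type. The heavy cells which are maximal for inclusion are disjoint, and $\Lambda$ is non-decreasing. So the sum of $4^{\mathrm{rank}}$ over these cells is at most $\Lambda(Y)\le n$. A cell of rank $i$ contains $2^{i-i'}$ cells of rank $i'\le i$, and
$$\sum_{i'\le i}2^{i-i'}4^{i'}\le2\cdot4^i.$$
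Every heavy cell lies in a maximal one. Therefore $\sum_i4^iN_i\le2n$. For large $\Gamma$ this contradicts \eqref{eq:many}. Theorem \ref{th:speed} is proved. \qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We prove here the counting estimate used in Section \ref{se:pinned}, with the notation of that section.

\begin{lemma}\label{le:animal}
Let $k$ be large enough. With probability at least $1-C\exp(-n^c)$, every self-avoiding path with at most $n$ edges which ends at a given vertex $x$ contains at most $n/(k-1)$ vertices that are not $k$-good.
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{$j$-bad} if $(y,j)$ is not regular for some $y\in B(v,(L+r)j)$. This event has probability at most $Ce^{-cj}$. It depends only on the edges in $B(v,M_1j)$, where $M_1=L+r+M$. A vertex which is not $k$-good is $j$-bad for some $j\ge k$.

Let $j_n=n^{1/(2d+4)}$. By a union bound, with probability at least $1-C\exp(-n^c)$, no vertex of $B(x,n)$ is $j$-bad for any $j>j_n$.

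Let $k\le j\le j_n$, and suppose that one of our paths has more than $n/j^2$ vertices which are $j$-bad. A greedy selection gives
$$m=\big\lceil n\,j^{-2}(4M_1j+1)^{-d}\big\rceil\ge c\sqrt n$$
of them at mutual distances larger than $2M_1j$. List them along the path, starting from $x$. The successive increments form a vector of $\dZ^{dm}$ with $\ell^1$-norm at most $n$. The number of such vectors is at most
$$2^{dm}\binom{n+dm}{dm}\le(Cj^{d+2})^{dm}.$$
For a given list, the $m$ events are independent. So the probability that such a path exists is at most $(Cj^{d(d+2)}e^{-cj})^m$, which is at most $e^{-m}$ if $k$ is large. A union bound over $j$ and the inequality $\sum_{j\ge k}j^{-2}\le1/(k-1)$ complete the proof.
\end{proof}

\end{document}
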